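\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rr}{\textsf{RR}}
\newcommand{\mTSS}{\textsf{mTSS}}

\title{A Short Proof of the Consistency--Robustness Bounds for\\ Non-Clairvoyant Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider single-machine non-clairvoyant scheduling of $n$ jobs with predicted processing times. \citet{LCL} proved a lower bound $\Phi^{(n)}(\lambda)$ on the robustness of $(1+\lambda)$-consistent algorithms and an upper bound $\Psi_n(\lambda)$ for a two-stage algorithm. They showed that the two differ by a factor of at most $3/2$, and that both behave like $1/\sqrt\lambda$ for large $n$ and small $\lambda$. We give a short, self-contained proof of these statements. The lower bound is an induction, the upper bound is one inequality integrated over service levels, and the factor $3/2$ follows from the sharper estimate $\Psi_n\le\Phi^{(n)}+n/(n+1)$. With one more page, the same tools give an algorithm whose robustness is exactly $\Phi^{(n)}(\lambda)$ for every $n$, which proves a conjecture of Li et al.
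\end{abstract}

\section{Introduction}

A \emph{learning-augmented algorithm} receives a prediction of its input and is judged by two competitive ratios: its \emph{consistency}, when the prediction is right, and its \emph{robustness}, when the prediction is arbitrary \citep{LV,PSK}. One of the first problems studied in this way was non-clairvoyant scheduling to minimize total completion time \citep{MPT}. For $n$ jobs, \citet{WZ} showed that consistency $1+\lambda$ forces robustness at least
\[
\Phi_{\rm wz}(n,\lambda)=\frac{n+n(n+1)\lambda}{1+\frac12(n+1)(n+2)\lambda},\qquad 0\le\lambda\le\tfrac{n-1}{n+1},
\]
and they matched this for $n=2$. For general $n$, the algorithms of \citet{PSK} and \citet{BCLS} have robustness $2+1/\lambda$ and $1+1/\lambda$, respectively.

\citet{LCL} determined the tradeoff up to a factor $3/2$ for every $n$. Their proof solves a nonlinear program for the lower bound, optimizes a linear-fractional function over a cone for the upper bound, and compares the two through a case analysis of rational functions. \citet{BP} found the exact tradeoff in the worst case over $n$, but for fixed $n$ they give only a lower bound. This leaves the following question.
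\begin{center}
\emph{Do the bounds for a fixed number of jobs have a direct proof, and does it reveal the exact tradeoff?}
\end{center}

\subsection{Contributions}

\paragraph{Consistency--robustness tradeoff.}
We reprove the main result of Li et al.\ in full. Their lower bound $\Phi^{(n)}$ is described in Section~\ref{sec:profile}, and their algorithm $\mTSS$ and its guarantee $\Psi_n$ in Section~\ref{sec:mtss}.

\begin{theorem}[\citealp{LCL}]\label{thm:main}
Let $n\ge2$ and $0\le\lambda\le\frac{n-1}{n+1}$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Every deterministic $(1+\lambda)$-consistent algorithm for $n$ jobs has robustness at least $\Phi^{(n)}(\lambda)$.
\item $\mTSS$ is $(1+\lambda)$-consistent and $\Psi_n(\lambda)$-robust.
\item $\Phi^{(n)}(\lambda)\le\Psi_n(\lambda)\le\frac32\Phi^{(n)}(\lambda)$.
\item For $\lambda>0$ we have $\Psi_n(\lambda)\le\frac12+\sqrt{\frac54+\frac1\lambda}$. For fixed $\lambda\in(0,1)$, as $n\to\infty$, $\Phi^{(n)}(\lambda)$ tends to the unique root $\hat\gamma(\lambda)>2$ of
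$1+\lambda=x-x^{\frac{2-x}{x+2}}((x-2)(x+1))^{\frac x{x+2}}$, and $\hat\gamma(\lambda)\ge1/\sqrt\lambda$.
\end{enumerate}
\end{theorem}

The only outside fact we use is that shortest-job-first is optimal offline \citep{Smith}. Table~\ref{tab} locates the parts of the proof. We also show that $\Phi^{(n)}$ is attained for every $n$ (Theorem~\ref{thm:exact}); the proof of Theorem~\ref{thm:main} does not depend on this. We do not revisit the results of Li et al.\ on padding and on error tolerance.

\begin{table}[t]
\centering\small
\caption{The parts of Theorem~\ref{thm:main} and the arguments used for them.}\label{tab}
\begin{tabular}{@{}lp{0.41\linewidth}p{0.44\linewidth}@{}}
\toprule
Part & \citet{LCL} & This paper\\
\midrule
(a) & Sorting reduction; existence and structure of optima; selection and gluing of attack depths & One recurrence and one induction (Lemma~\ref{lem:profile}, Theorem~\ref{thm:lower})\\
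(b) & Cases by type of error; cone decomposition; elimination of indices & One inequality per service level (Lemma~\ref{lem:layer}, Theorem~\ref{thm:upper})\\
(c) & Case analysis of rational functions & An additive bound (Theorem~\ref{thm:gap})\\
(d) & Riemann sum; completing a square & The same two steps (Theorems~\ref{thm:limit} and~\ref{thm:closed})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Technical contributions.}
We fix the robustness $\gamma$ and solve for the consistency. Both bounds are then governed by one sequence, $d_i=n+1-(\gamma+1)i$. To see why, run $n$ unit jobs one after another. The $i$th job adds $n+1-i$ to the cost paid and $i$ to the optimum of the work done so far, so it adds $d_i$ to the deficit against ratio $\gamma$. The lower bound says how much work on waiting jobs is needed to offset these deficits. The upper bound says that the initial round-robin stage offsets their sum. Since both are written in terms of the same numbers, they can be compared in a few lines.

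\subsection{Related Work}

\paragraph{The fixed-$n$ bounds.}
The statements in Theorem~\ref{thm:main} and the algorithm $\mTSS$, which calibrates the two-stage schedule of \citet{WZ}, are due to \citet{LCL}. We also keep several of their ingredients: the attacks at successive completion times, the switch to round-robin in Lemma~\ref{lem:freeze}(ii), and the limit computation in Theorem~\ref{thm:limit}. The recurrence that we take as a definition occurs inside their proof of a structure lemma.

\paragraph{Invariants and layers.}
The adversary of Lemma~\ref{lem:freeze}(i) was used by \citet{WZ} at the first completion, and by \citet{BP} at all times. The induction in Theorem~\ref{thm:lower} appears, in different forms, in both \citet{LCL} and \citet{BP}; we give a streamlined version that lands exactly on $\Phi^{(n)}$. Charging cost to levels of service is the device with which Benomar and Perchet analyze their greedy algorithm and a randomized two-stage algorithm. The convexity step in Lemma~\ref{lem:layer} is an inequality of \citet{BJ}, and it plays the role of the weighted-average comparison of Li et al. Our contributions are the resulting analysis of $\mTSS$, the additive comparison, and Theorem~\ref{thm:exact}.

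\section{Problem Formulation and Preliminaries}

\paragraph{Notation.}
Write $[n]=\{1,\dots,n\}$, $u^+=\max\{u,0\}$, and
\[
N=n+1,\qquad T_k=\frac{k(k+1)}2,\qquad \rho=\frac{2n}{N}=\frac{n^2}{T_n},\qquad t=\frac{\lambda}{\rho-1}=\frac{n+1}{n-1}\,\lambda\in[0,1].
\]
For a robustness value $\gamma$, put
\[
d_i=N-(\gamma+1)i,\qquad D_i=d_1+\dots+d_i=iN-(\gamma+1)T_i,\qquad \alpha=\Bigl\lfloor\frac N{\gamma+1}\Bigr\rfloor .
\]
If $\gamma\ge\rho$, then $d_n<0$. Thus $\alpha<n$ is the last index with $d_i\ge0$, and $D_\alpha=\sum_{i\in[n]}d_i^+=\max_{0\le s\le n}D_s$.

\subsection{Non-Clairvoyant Scheduling with Predictions}

Jobs $1,\dots,n$ are available at time $0$ and may share one unit-speed machine preemptively. A deterministic algorithm knows predictions $y_1\le\dots\le y_n$, but learns the true size $x_i$ only when job $i$ completes. Its cost is the sum of completion times. It is \emph{$\gamma$-robust} if its cost is always at most $\gamma\,\opt(x)$, and \emph{$(1+\lambda)$-consistent} if its cost is at most $(1+\lambda)\opt(x)$ whenever $x=y$. Since shortest-job-first is optimal,
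\[
\opt(x)=\sum_{i\le j}\min\{x_i,x_j\}=\int_0^\infty T_{k_x(h)}\,dh,\qquad k_x(h)=\#\{i:x_i>h\}.
\]
The first formula shows that $\opt$ is continuous, positively homogeneous and superadditive.

Cost accrues at a rate equal to the number of unfinished jobs. \emph{Round-Robin} ($\rr$) shares the machine equally among these jobs. Raising $k$ jobs by $dh$ takes time $k\,dh$ at cost rate $k$, and $k^2\le\rho T_k$ for $k\le n$. Hence $\rr$ costs $\int_0^\infty k_x(h)^2\,dh\le\rho\,\opt(x)$.

\subsection{Reduction to the Accurate Run}

Fix $y$, and call the run on $x=y$ the \emph{accurate run}. Let $a(\tau)$ be its vector of attained services at time $\tau$, and $C(\tau)$ the cost accrued by then. Consider the condition
\begin{equation}\label{eq:inv}
C(\tau)\le\gamma\,\opt(a(\tau))\qquad\text{for all }\tau .
\end{equation}
An error is \emph{detected} when a job completes early, or reaches its predicted size without completing.

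\begin{lemma}\label{lem:freeze}
\textup{(i)} The accurate run of a $\gamma$-robust algorithm satisfies \eqref{eq:inv}.
\textup{(ii)} Let $\gamma\ge\rho$. If an algorithm's accurate runs satisfy \eqref{eq:inv}, and it switches to $\rr$ upon detecting an error, then it is $\gamma$-robust.
\end{lemma}

\begin{proof}
(i) Give each job $j$ that is unfinished at time $\tau$ the size $a_j(\tau)+\varepsilon$. The run is unchanged up to time $\tau$, so it costs at least $C(\tau)$. Let $\varepsilon\downarrow0$.

(ii) Let $\tau$ be the time of detection, or the end of the run if $x=y$. Until then the run is the accurate one. The total cost is therefore at most $\gamma\,\opt(a(\tau))+\rho\,\opt(x-a(\tau))\le\gamma\,\opt(x)$.
\end{proof}

\section{Lower Bounds}

\subsection{The Processing Profile}\label{sec:profile}

Let $\gamma\ge\rho$, and put
\[
c_i=\frac{\gamma(N-i)}2-d_i=\frac{(\gamma-2)N+(\gamma+2)i}2 .
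\]
For $i\ge1$ we have $c_i-\gamma/2=c_{i-1}+1\ge c_0+1=N(\gamma-\rho)/2\ge0$. So $c_1,c_2,\dots$ are positive and increasing, and
\begin{equation}\label{eq:id}
(n-i)c_i-d_i=(N-i)\bigl(c_i-\tfrac\gamma2\bigr)=(N-i)(c_{i-1}+1)\ge0\qquad(i\in[n]).
\end{equation}

\begin{definition}[Profile]\label{def:profile}
Let $p_0=0$, let
\[
p_i=p_{i-1}+\theta_i(1-p_{i-1}),\qquad\theta_i=\frac{d_i^+}{(n-i)c_i}\qquad(1\le i<n),
\]
and let $p_n=p_{n-1}$. Put $P_i=(n-i)p_i$, $S_i=\sum_{j<i}P_j$, and $\Lambda_n(\gamma)=\frac1{T_n}\sum_{i\in[n]}P_i$.
\end{definition}

One should think of $n$ unit jobs, with $p_i$ the service of each waiting job when job $i$ completes. The profile is constant from index $\alpha$ on, so
\begin{equation}\label{eq:budget}
T_n\Lambda_n(\gamma)=S_\alpha+\tfrac12(N-\alpha)P_\alpha .
\end{equation}

\begin{lemma}\label{lem:profile}
\textup{(i)} $0\le p_1\le\dots\le p_n\le1$.
\textup{(ii)} $c_iP_i\ge D_i+S_i$ for all $i\in[n]$, with equality for $i\le\alpha$.
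\textup{(iii)} $\Lambda_n$ is a continuous, strictly decreasing bijection from $[\rho,n]$ to $[0,\frac{n-1}{n+1}]$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:id}, $\theta_i\in[0,1]$.

(ii) By \eqref{eq:id} and the recurrence,
\[
c_iP_i-(c_{i-1}+1)P_{i-1}=(n-i)c_i(p_i-p_{i-1})+d_ip_{i-1}=d_i^+(1-p_{i-1})+d_ip_{i-1}\ge d_i,
\]
with equality if $d_i\ge0$. Sum these inequalities up to $i$.

(iii) We have $1-p_i=\prod_{j\le i}(1-\theta_j)$ for $i<n$. Each $\theta_j$ is continuous and nonincreasing in $\gamma$, and $\theta_1$ is strictly decreasing on $[\rho,n]$. At $\gamma=\rho$, \eqref{eq:id} gives $\theta_1=1$, so every $p_i$ is $1$. At $\gamma=n$, every $p_i$ is $0$.
\end{proof}

We define $\Phi^{(n)}=\Lambda_n^{-1}$. This is the function of \citet{LCL}. Their \emph{Order-$\alpha$ System} consists of the equations
\[
\frac{i(2n+1-i)}2+S_i+(N-i)P_i=\gamma\Bigl(T_i+\frac{N+i}2P_i\Bigr)\quad(i\le\alpha),\qquad \lambda T_n=S_\alpha+\frac{N-\alpha}2P_\alpha ,
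\]
and they use it for $\frac{n-\alpha}{\alpha+1}\le\gamma\le\frac{N-\alpha}\alpha$. The first $\alpha$ equations rearrange to $c_iP_i=D_i+S_i$, which determines the $P_i$. The last one is then $\lambda=\Lambda_n(\gamma)$. At an endpoint shared by two orders we have $d_{\alpha+1}=0$ and $p_{\alpha+1}=p_\alpha$, so the two orders agree.

\subsection{A Lower Bound for General $n$}

\begin{theorem}\label{thm:lower}
If an algorithm for $n$ jobs is $(1+\lambda)$-consistent and $\gamma$-robust, then $\gamma\ge\Phi^{(n)}(\lambda)$.
\end{theorem}

\begin{proof}
Take $y=(1,\dots,1)$, and label the jobs so that their completion times in the accurate run are $\tau_1\le\dots\le\tau_n$. Let $H_i$ be the sum of the vector $(a_j(\tau_i))_{j>i}$, let $Y_i$ be its $\opt$ value, and write $H_{<i}=\sum_{j<i}H_j$. Since $\tau_i\ge i+H_i$, consistency gives $\sum_iH_i\le\lambda T_n$.

We bound the minima in $Y_i=\sum_{i<j\le l}\min\{a_j(\tau_i),a_l(\tau_i)\}$ in two ways. Bounding each by the average of its two arguments gives $Y_i\le\frac12(N-i)H_i$. Bounding each by $a_l(\tau_i)\le a_l(\tau_{j-1})$ gives $Y_i\le\sum_{j\ge i}H_j$, and hence
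\begin{equation}\label{eq:cons}
H_{<i}+Y_i\le\lambda T_n .
\end{equation}

At time $\tau_i$ the accrued cost is $\sum_{j<i}\tau_j+(N-i)\tau_i\ge iN-T_i+H_{<i}+(N-i)H_i$, while $\opt(a(\tau_i))=T_i+iH_i+Y_i$. So Lemma~\ref{lem:freeze}(i) gives
\begin{equation}\label{eq:attack}
D_i+H_{<i}+d_iH_i\le\gamma Y_i\le\tfrac12\gamma(N-i)H_i .
\end{equation}
For $i=1$ this yields $\gamma\ge n(1+H_1)/(1+\frac{n+2}2H_1)\ge\rho$, because $H_1\le n-1$. As $\Phi^{(n)}\le n$, we may assume that $\gamma\in[\rho,n]$, so that $\alpha\ge1$.

The outer inequality in \eqref{eq:attack} reads $c_iH_i\ge D_i+H_{<i}$. By Lemma~\ref{lem:profile}(ii) and induction, $H_i\ge P_i$ for $i\le\alpha$. Since $d_\alpha\ge0$, the left inequality then gives
\[
\gamma Y_\alpha\ge D_\alpha+S_\alpha+d_\alpha P_\alpha=(c_\alpha+d_\alpha)P_\alpha=\tfrac12\gamma(N-\alpha)P_\alpha .
\]
By \eqref{eq:cons} and \eqref{eq:budget}, $\lambda\ge\Lambda_n(\gamma)$. That is, $\gamma\ge\Phi^{(n)}(\lambda)$.
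\end{proof}

The strict improvement over \citet{WZ} can also be read off the profile. Their value $\gamma=\Phi_{\rm wz}(n,\lambda)$ is the solution of $p_1=t$. If $n\ge5$ and $\frac2{n^2-3n-2}<\lambda<\frac{n-1}{n+1}$, then $\rho<\gamma<\frac{n-1}2$, so $p_2>p_1$. Hence $\Lambda_n(\gamma)>\lambda$, and $\Phi^{(n)}(\lambda)>\gamma$.

\subsection{The Limit as $n\to\infty$}

By \eqref{eq:id}, $1-\theta_j=\frac{N-j}{n-j}(1-\frac\gamma{2c_j})$ for $j\le\alpha$. Therefore $P_\alpha=n-\alpha-n\prod_{j\le\alpha}(1-\frac\gamma{2c_j})$. By \eqref{eq:budget} and Lemma~\ref{lem:profile}(ii), $T_n\Lambda_n=KP_\alpha-D_\alpha$, where $K=\frac12((\gamma-1)N+(\gamma+1)\alpha)$. Since $K(n-\alpha)-D_\alpha=(\gamma-1)T_n$, we obtain, for all $\gamma\ge\rho$,
\begin{equation}\label{eq:product}
\Lambda_n(\gamma)=\gamma-1-\Bigl(\gamma-1+\frac{(\gamma+1)\alpha}N\Bigr)\prod_{j=1}^\alpha\Bigl(1-\frac\gamma{(\gamma-2)N+(\gamma+2)j}\Bigr).
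\end{equation}

\begin{theorem}\label{thm:limit}
For $\lambda\in(0,1)$, the equation in Theorem~\ref{thm:main}(d) has a unique root $\hat\gamma(\lambda)>2$, and $\lim_n\Phi^{(n)}(\lambda)=\hat\gamma(\lambda)\ge1/\sqrt\lambda$.
\end{theorem}

\begin{proof}
Fix $\gamma>2$ and put $\delta=(\gamma+2)/\gamma^2$. In \eqref{eq:product}, the factor in front of the product tends to $\gamma$. The logarithm of the product is a Riemann sum up to an error $O(1/N)$, and it tends to
\[
-\int_0^{1/(\gamma+1)}\frac{\gamma\,du}{\gamma-2+(\gamma+2)u}=\frac\gamma{\gamma+2}\log(1-\delta).
\]
Hence
\[
1+\Lambda_n(\gamma)\longrightarrow F(\gamma):=\gamma-\gamma(1-\delta)^{\frac\gamma{\gamma+2}}=\int_0^1(1-\delta u)^{-\frac2{\gamma+2}}\,du .
\]
As $1-\delta=(\gamma-2)(\gamma+1)/\gamma^2$, the equation in question is $F(x)=1+\lambda$. Both $\delta$ and $\frac2{\gamma+2}$ decrease with $\gamma$, so the integral shows that $F$ decreases strictly and continuously from $F(2)=2$ to $1$. This gives the unique root. If $2<\gamma_1<\hat\gamma(\lambda)<\gamma_2$, then $\Lambda_n(\gamma_1)>\lambda>\Lambda_n(\gamma_2)$ for large $n$, which gives the limit. Finally, the integrand is at least $1+2u/\gamma^2$ by Bernoulli's inequality, so $F(\gamma)\ge1+1/\gamma^2$.
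\end{proof}

\section{Algorithms and Upper Bounds}

\subsection{The Modified Two-Stage Schedule}\label{sec:mtss}

Write $k(h)=k_y(h)$. Algorithm $\mTSS$ has two stages, and it switches to $\rr$ for good when it detects an error.
\begin{description}[nosep]
\item[Stage 1.] Run $\rr$ until each job $i$ has received service $\min\{y_i,r\}$.
\item[Stage 2.] Finish the remaining jobs one at a time, in index order.
\end{description}
Stage 2 of the accurate run is shortest-job-first on the residual sizes. The level $r$ is chosen so that the accurate run uses the whole consistency budget:
\begin{equation}\label{eq:calib}
\int_0^rk(h)^2\,dh+\int_r^\infty T_{k(h)}\,dh=(1+\lambda)\opt(y).
\end{equation}
The left side is continuous in $r$ and equals $\opt(y)$ at $r=0$. If it never reaches the right side, the algorithm runs $\rr$ throughout. In both cases $\mTSS$ is $(1+\lambda)$-consistent.

The robustness guarantee of \citet{LCL}, written in terms of $t$, is
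\[
\Psi_n(\lambda)=\max_{s\in[n]}\frac{t\,n^2+(1-t)(sN-T_s)}{t\,T_n+(1-t)T_s}.
\]
The term $s=1$ is a weighted mean of $\rho$ and $n$, so $\Psi_n(\lambda)\ge\rho$. Clearing denominators shows that, for $\gamma\ge\rho$,
\begin{equation}\label{eq:crit}
\Psi_n(\lambda)\le\gamma\quad\Longleftrightarrow\quad(1-t)D_\alpha\le t(\gamma-\rho)T_n .
\end{equation}

\subsection{A Nearly Optimal Upper Bound for General $n$}

The next lemma bounds the deficit at a service level that only $k$ of the jobs are predicted to exceed.

\begin{lemma}\label{lem:layer}
For $\gamma\ge\rho$ and $0\le m\le k\le n$, we have $\sum_{j=1}^m\bigl(k+1-(\gamma+1)j\bigr)\le D_\alpha T_k/T_n$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Let $\varphi(u)=(1-(\gamma+1)u)^+$ and $\mu_k=\frac1k\sum_{j=1}^k\varphi(\frac j{k+1})$. The left side is at most $2T_k\mu_k$, and $D_\alpha=2T_n\mu_n$. So it suffices to show that $\mu_k\le\mu_{k+1}$. Since $\varphi$ is convex,
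\[
\varphi\bigl(\tfrac j{k+1}\bigr)\le\bigl(1-\tfrac j{k+1}\bigr)\varphi\bigl(\tfrac j{k+2}\bigr)+\tfrac j{k+1}\,\varphi\bigl(\tfrac{j+1}{k+2}\bigr).
\]
Summing over $j\in[k]$ gives each $\varphi(\frac l{k+2})$, $l\in[k+1]$, the total weight $\frac k{k+1}$, as required.
\end{proof}

\begin{theorem}\label{thm:upper}
$\mTSS$ is $(1+\lambda)$-consistent and $\Psi_n(\lambda)$-robust.
\end{theorem}

\begin{proof}
Let $\gamma=\Psi_n(\lambda)$. By Lemma~\ref{lem:freeze}(ii), it remains to verify \eqref{eq:inv}. During Stage 1, $C(\tau)$ is the cost of $\rr$ on the instance $a(\tau)$, so \eqref{eq:inv} holds. Now let $\tau$ lie in Stage 2, and put
\[
A=\int_0^rT_{k(h)}\,dh,\qquad B=\int_r^\infty T_{k(h)}\,dh .
\]
By \eqref{eq:calib}, $(1+\lambda)(A+B)\le\rho A+B$, that is, $tB\le(1-t)A$.

Split $C(\tau)-\gamma\,\opt(a(\tau))$ by service level $h$, and write $k=k(h)$. A level $h<r$ was passed by $k$ jobs under $\rr$, so it contributes $k^2-\gamma T_k\le-(\gamma-\rho)T_k$. A level $h>r$ is passed by the last $k$ jobs one at a time, at cost rates $k,k-1,\dots,1$. If $m$ of them have passed it by time $\tau$, it contributes $\sum_{j\le m}(k+1-j)-\gamma T_m$, which is the sum in Lemma~\ref{lem:layer}. Integrating over $h$,
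\[
C(\tau)-\gamma\,\opt(a(\tau))\le-(\gamma-\rho)A+\frac{D_\alpha}{T_n}B .
\]
If $t>0$, the right side is nonpositive by $tB\le(1-t)A$ and \eqref{eq:crit}. If $t=0$, then \eqref{eq:crit} gives $D_\alpha=0$, and the same conclusion holds.
\end{proof}

\begin{theorem}\label{thm:gap}
$\Phi^{(n)}(\lambda)\le\Psi_n(\lambda)\le\Phi^{(n)}(\lambda)+\frac n{n+1}\le\frac32\Phi^{(n)}(\lambda)$.
\end{theorem}

\begin{proof}
The first inequality follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}, and the last from $\Phi^{(n)}\ge\rho$. For the middle one, let $\gamma=\Phi^{(n)}(\lambda)$ and $\gamma'=\gamma+n/N$, and mark quantities evaluated at $\gamma'$ with a prime. We check \eqref{eq:crit} at $\gamma'$. Put $s=\alpha'\le\alpha$. The case $s=0$ is trivial, so let $s\ge1$.

The sequence $D_j$ is concave with $D_0=0$, and $c_j$ is increasing. So Lemma~\ref{lem:profile}(ii) gives $P_j\ge D_j/c_j\ge(j/s)D_s/c_s$ for $j\le s$. Since the profile is nondecreasing,
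\[
\frac{t\,n(n-1)}2=\lambda T_n=\sum_jP_j\ge S_s+\frac{N-s}2P_s\ge\Bigl(\frac{s-1}2+\frac{N-s}2\Bigr)\frac{D_s}{c_s}=\frac n2\cdot\frac{D_s}{c_s}.
\]
Next, $(\gamma'+1)s\le N$ and $\gamma+2=\gamma'+1+1/N$ give $(\gamma+2)(s-1)\le n$. Hence
\[
2(c_1'-c_s)=\frac{n(n+2)}N-(\gamma+2)(s-1)\ge0 .
\]
Combining the two displays with \eqref{eq:id} at $i=1$,
\[
D_s'\le D_s\le t(n-1)c_1'=t\bigl(d_1'+(\gamma'-\rho)T_n\bigr)\le t\bigl(D_s'+(\gamma'-\rho)T_n\bigr).
\]
This is \eqref{eq:crit} at $\gamma'$.
\end{proof}

\subsection{A Closed Form Valid for All $n$}

\begin{theorem}\label{thm:closed}
If $0<\lambda\le\frac{n-1}{n+1}$, then $\Psi_n(\lambda)\le\frac12+\sqrt{\frac54+\frac1\lambda}$.
\end{theorem}

\begin{proof}
Call the right side $\gamma$. Then $\gamma>2$ and $\lambda(\gamma-2)(\gamma+1)=1-\lambda$. Also $D_\alpha\le\alpha n-\frac12(\gamma+1)\alpha^2\le\frac{n^2}{2(\gamma+1)}$. Since $t\ge\lambda$,
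\[
(1-t)D_\alpha\le\frac{(1-\lambda)n^2}{2(\gamma+1)}=\frac{\lambda(\gamma-2)n^2}2\le t(\gamma-\rho)T_n ,
\]
and \eqref{eq:crit} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Attaining the Lower Bound}

\citet{LCL} conjectured that their lower bound is tight for every $n$, and suggested that an optimal algorithm might hedge repeatedly, in amounts given by the Order-$\alpha$ System. This is the case.

\begin{theorem}\label{thm:exact}
For every $n\ge2$ and $0\le\lambda\le\frac{n-1}{n+1}$, there is a deterministic algorithm for $n$ jobs that is $(1+\lambda)$-consistent and $\Phi^{(n)}(\lambda)$-robust.
\end{theorem}

For equal predictions, Lemma~\ref{lem:profile} already says that following the profile works. A general prediction is a nonnegative combination of indicator vectors of the last $k$ jobs, and the algorithm follows the same combination of the $k$-job profiles. The proof is in Appendix~\ref{app}.

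\section{Conclusion and Future Directions}

The fixed-$n$ bounds of \citet{LCL} follow from one recurrence and one inequality per service level, and their lower bound is the exact deterministic tradeoff. Our optimal algorithm uses the predicted sizes. It would be interesting to know whether $\Phi^{(n)}$ can be attained from a predicted order alone, as \citet{BP} showed in the worst case over $n$. They also showed that randomization helps, and they leave the randomized tradeoff open.

\appendix
\section{Proof of Theorem~\ref{thm:exact}}\label{app}

Let $\gamma=\Phi^{(n)}(\lambda)$. If $\gamma=\rho$, then $1+\lambda=\rho$ and $\rr$ suffices, so assume $\gamma>\rho$. Then $\gamma>2k/(k+1)$ for every $k\in[n]$, so the $k$-job profile $p^{(k)}$ at robustness $\gamma$ is defined. For $k=1$ it is $p^{(1)}_1=0$, and Lemma~\ref{lem:profile}(i)--(ii) and \eqref{eq:product} hold trivially.

\begin{lemma}\label{lem:mono}
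$\Lambda_k(\gamma)\le\Lambda_n(\gamma)$ for all $k\in[n]$.
\end{lemma}

\begin{proof}
For real $\nu\in[2,n+1]$, put $e_j=(\gamma-2)\nu+(\gamma+2)j$. Since $\gamma>\rho$, we have $e_j-\gamma=e_{j-1}+2>0$ for $j\ge1$. Let
\[
G_i(\nu)=\Bigl(\gamma-1+\frac{(\gamma+1)i}\nu\Bigr)\prod_{j=1}^i\Bigl(1-\frac\gamma{e_j}\Bigr),\qquad G(\nu)=G_{\lfloor\nu/(\gamma+1)\rfloor}(\nu).
\]
By \eqref{eq:product}, $\Lambda_k(\gamma)=\gamma-1-G(k+1)$, so it suffices to show that $G$ is nonincreasing. At $\nu=(\gamma+1)i$ we have $e_i=\gamma^2i$, which gives $G_i=G_{i-1}$. Thus $G$ is continuous. Between these points,
\[
\nu\,(\log G_i)'=\gamma\sum_{j=1}^i\frac{e_0}{e_j(e_{j-1}+2)}-\frac{(\gamma+1)i}{(\gamma-1)\nu+(\gamma+1)i}.
\]
As $e_0\le e_j$, we have $e_0/e_j\le(e_0+2)/(e_j+2)$. After this substitution the sum telescopes to $i/(e_i+2)$. The derivative is therefore nonpositive, because
\[
(\gamma+1)(e_i+2)-\gamma\bigl((\gamma-1)\nu+(\gamma+1)i\bigr)=2\bigl((\gamma+1)(i+1)-\nu\bigr)>0 .\qedhere
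\]
\end{proof}

\paragraph{Paths for equal jobs.}
For $k\in[n]$, define points $b^k(0)\le\dots\le b^k(n)$ in $[0,1]^n$ as follows. If $i\le n-k$, let $b^k(i)=0$. If $i=n-k+\ell$ with $\ell\ge1$, let $b^k(i)$ consist of $n-k$ zeros, then $\ell$ ones, then $k-\ell$ copies of $p^{(k)}_\ell$. Writing $|\cdot|$ for the sum of coordinates, put
\[
W_k(i)=\sum_{m=1}^i(N-m)\,\bigl|b^k(m)-b^k(m-1)\bigr| .
\]
We claim that
\begin{equation}\label{eq:unit}
W_k(i)\le\gamma\,\opt(b^k(i)),\qquad W_k(n)=(1+\Lambda_k(\gamma))\,T_k .
\end{equation}
For $k=n$ we have $|b^n(i)|=i+P_i$, so summation by parts gives $W_n(i)=iN-T_i+S_i+(N-i)P_i$. Also $\opt(b^n(i))=T_i+\frac12(N+i)P_i$. The inequality in \eqref{eq:unit} is thus Lemma~\ref{lem:profile}(ii), and the equality is the definition of $\Lambda_n$. For $k<n$, step $m=n-k+\ell$ has weight $N-m=k+1-\ell$, so the same computation applies with $k$ in place of $n$.

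\paragraph{The algorithm.}
Let $w_k=y_{N-k}-y_{N-k-1}\ge0$, where $y_0=0$, and put $b(i)=\sum_kw_kb^k(i)$ and $W(i)=\sum_kw_kW_k(i)$. Then $0=b(0)\le\dots\le b(n)=y$, and $b(i)$ agrees with $y$ in its first $i$ coordinates. The algorithm moves its service vector along the polygonal path $b(0),\dots,b(n)$ at total rate one. It switches to $\rr$ when it detects an error.

\paragraph{Robustness and consistency.}
On the $i$th segment of the accurate run, at most $N-i$ jobs are unfinished. So at the point $a=(1-\sigma)b(i-1)+\sigma b(i)$, the accrued cost is at most $(1-\sigma)W(i-1)+\sigma W(i)$. By \eqref{eq:unit} and the superadditivity and homogeneity of $\opt$, this is at most $\gamma\,\opt(a)$. Lemma~\ref{lem:freeze}(ii) now gives $\gamma$-robustness. By \eqref{eq:unit} and Lemma~\ref{lem:mono}, the accurate run costs at most
\[
W(n)=\sum_kw_k(1+\Lambda_k(\gamma))\,T_k\le(1+\lambda)\sum_kw_kT_k=(1+\lambda)\opt(y).\tag*{$\square$}
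\]

\end{document}
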